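\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Spacings Within and Between Species]{Spacings Within and Between Species\\ in the Two-Dimensional Coulomb Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse temperature $\beta$ of the two-dimensional Coulomb gas has been used to measure the repulsion between nests of birds of prey, by fitting simulated or surmised spacing distributions. We derive these distributions at weak coupling, for any number of species with couplings $\beta_{ab}$ of order $\beta$. After the thermodynamic limit, the joint law of the $k$ nearest points of species $b$ around a point of species $a$ has an explicit expansion in total variation, to every order. We give the first correction to Poisson in closed form, and for nearest neighbours within a single species also the second. The result changes the meaning of interspecies fits: a fit to the mean-normalised distance from $a$ to $b$ returns, to leading order, $\beta_{bb}$ and not $\beta_{ab}$. Both couplings can instead be recovered from the complex spacing ratio $re^{i\theta}$, as $\beta_{ab}=\langle 8r^2-4-2\cos\theta\rangle$ and $\beta_{bb}=-3\langle\cos\theta\rangle$, with error $O(\beta^2\log^2\beta)$. We also show that the $2\times2$ surmise misses the first correction for every choice of its effective parameter.
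\end{abstract}
\maketitle

\section{Introduction}

Distances between neighbouring points are among the simplest statistics of a random point process. In two dimensions (2D) they serve to distinguish integrable from chaotic open quantum systems \cite{GHS,AKMP,SRP}, and to detect competition in ecology. A common reference model in both fields is the 2D Coulomb gas. Its nearest neighbour (NN) and next-to-nearest neighbour (NNN) spacing distributions are explicit at inverse temperature $\beta=0$ (Poisson) and $\beta=2$ (Ginibre). In between, applications rely on simulations \cite{AKMP}, or on a surmise from $2\times2$ matrices with a fitted effective parameter \cite{AMP}.

Following a study of the Common Buzzard \cite{Buzzard}, Akemann, Chakarov, Kr\"uger, Mielke, Ottensmann and P\"a{\ss}ler \cite{Birds} applied this method to three species of birds of prey. Pooling all years, they found $\beta$ between $0.5$ and $0.8$ within a species, and $\beta\le0.15$ between species. For the latter they fitted the law of a \emph{single} species to the distances between \emph{two}. What such a fit measures depends on the spacing laws of a gas with several species, which were not available. The same work notes that the surmise gives no NNN distribution, and that the moments of the complex spacing ratio are unknown for $0<\beta<2$.

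On the mathematical side, the Poisson limit at high temperature has been established in various forms \cite{Leble,AS,Lambert,Thoma,PPT}. The closest result beyond it is due to Boursier and Lebl\'e \cite{BL}. They prove that the gas with one species has a fluid phase, and that on the scale of the Debye length its truncated two-point function, divided by $\beta$, converges to $-K_0$ as $\beta\to0$. Spacings involve correlations of every order, at distances smaller than the Debye length by a factor $\sqrt\beta$. Formal expansions of correlation functions in screened graphs are classical \cite{Meeron,Abe}, see \cite{DL} for 2D. The gas with a matrix of couplings goes back to \cite{Halperin,FJ}, and its linearised theory is described in \cite[Appendix E]{BGN}. We know of no earlier proof of a correction to the Poisson spacing laws in the thermodynamic limit, even for one species.

The aim of this article is to obtain these laws to all orders at weak coupling, for every pair of species and any number of neighbours. Section \ref{Sec:Setup} defines the model and states this result. Section \ref{Sec:Int} gives closed formulas, shows what an interspecies fit measures, and provides a statistic that does measure the interspecies coupling. Section \ref{Sec:Method} contains the proof, which assumes neither decay of correlations nor uniqueness of the infinite gas. Limitations are discussed in Section \ref{Sec:Disc}. Spacing ratios and the surmise are treated in two appendices. No data are analysed here.

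\section{Setup: Point process and spacing distributions}\label{Sec:Setup}

\subsection{The Coulomb gas with several species}

Consider finitely many species, labelled $a,b,\dots$. Fix numbers $\nu_a>0$ and a symmetric, positive definite matrix $J$ with entries $J_{ab}\ge0$. The couplings and densities are
\[
\beta_{ab}=\beta J_{ab},\qquad \rho_a=\nu_a/\beta .
\]
We take $N_a=\pi L^2\rho_a$ points of species $a$, and $N$ points in total. The point $z_j\in\mathbb C$ has species $a_j$, and the joint density is proportional to
\begin{equation}\label{gas}
\exp\Big[\sum_{i<j}\beta_{a_ia_j}\log|z_i-z_j|-\frac\pi2\sum_j(J\nu)_{a_j}|z_j|^2\Big].
\end{equation}
The confinement makes all species fill the same disc of radius $L$. For one species, $J=1$ and $\nu=2/\pi$ give exactly the gas used in \cite{Birds}. We always let $L\to\infty$ first, at fixed $\beta$. To keep the $N_a$ integer, $\nu$ may vary with $L$ and converge. All constants are locally uniform in $\nu$.

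Write $\mathsf N=\operatorname{diag}(\nu_a)$. The matrix $J\mathsf N$ is similar to a positive definite one, so we can define the screened interaction
\begin{equation}
K(x)=K_0(\kappa|x|)\,J,\qquad \kappa=(2\pi J\mathsf N)^{1/2},
\end{equation}
where $K_0$ is the modified Bessel function. It satisfies
\begin{equation}\label{Kbound}
|K(x)|\le Ce^{-c|x|}\big(1+\log_+(1/|x|)\big).
\end{equation}

\subsection{Spacing distributions -- from Poisson to all orders}

Choose a point of species $a$ uniformly at random. Let $y_1,\dots,y_k$ be the positions relative to it of the $k$ nearest other points of species $b$, with $|y_1|<\dots<|y_k|$. The case $a=b$ is included. Denote their joint density by $p^L$, and put
\[
t=\pi\rho_b|y_k|^2,\qquad \eps=\beta\log(1/\beta).
\]
For a Poisson process this density is $\rho_b^ke^{-t}$.

The corrections are sums over graphs. A marked point is a pair $\xi=(x,a)$. We write $K(\xi,\xi')=K_{aa'}(x-x')$ and $\int d\xi=\sum_a\rho_a\int d^2x$. Given marked points $\xi_1,\dots,\xi_n$, called roots, add $\mathsf v\ge0$ labelled internal vertices. Join each pair of distinct vertices $i,j$ by $e_{ij}\ge0$ lines, in such a way that every internal vertex has degree at least three and is connected by a path to a root. The value of the graph is
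\begin{equation}
\frac1{\mathsf v!}\int\prod_{i<j}\frac{(-\beta K(\xi_i,\xi_j))^{e_{ij}}}{e_{ij}!}\prod_{i\ \rm internal}d\xi_i .
\end{equation}
With $\mathsf l$ lines it is proportional to $\beta^{\mathsf l-\mathsf v}$, and we call $\mathsf l-\mathsf v$ its order. If $\mathsf d$ is the total degree of the roots, then $\mathsf v+\mathsf d\le2(\mathsf l-\mathsf v)$. Hence each order contains finitely many graphs.

Let $W_M(\xi_1,\dots,\xi_n)$ be the sum over graphs of order at most $M$ with no isolated root, and $W_M(\emptyset)=1$. Set $\xi_0=(0,a)$, $\xi_i=(y_i,b)$, $\xi_S=(\xi_i)_{i\in S}$, and let $B$ be the disc of radius $|y_k|$ about the origin. Define
\begin{equation}\label{pM}
p_M=\rho_b^ke^{-t}\sum_{S\subset\{0,\dots,k\}}\sum_{n=0}^{2M}\frac{(-\rho_b)^n}{n!}\int_{B^n}W_M\big(\xi_S,(x_1,b),\dots,(x_n,b)\big)\,dx .
\end{equation}

\begin{theorem}\label{main}
Fix $J$, $\nu$, species $a,b$, and integers $k\ge1$ and $M,Q\ge0$. There is $C$ such that, for all sufficiently small $\beta>0$,
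\[
\limsup_{L\to\infty}\int|p^L-p_M|\,dy\le C\eps^{M+1}.
\]
The laws $p^L\,dy$ are tight, and each of their limit points $P$ satisfies
\begin{equation}\label{weighted}
\int(1+t)^Q\,|dP-p_M\,dy|\le C\eps^{M+1}.
\end{equation}
\end{theorem}

In Section \ref{Sec:Int} and the appendices, laws and averages $\langle\cdot\rangle$ refer to any such limit point. Errors in densities are meant in the sense of \eqref{weighted}.

\section{Interaction within and between species}\label{Sec:Int}

The only graph of order one is a single line between two roots. With Euler's constant $\gamma$, define for the given target species $b$
\begin{equation}
\Lambda=-\log\Big(\frac{e^{2\gamma}\beta J\mathsf N}{2\nu_b}\Big)\,\beta J,\qquad
\mathcal L_{ab}=\beta_{ab}\log t-\Lambda_{ab}.
\end{equation}
Notice that $\Lambda_{ab}=\beta_{ab}\log(1/\beta)+O(\beta)$.

\begin{corollary}\label{first}
Let $u_i=y_i/y_k$. Up to $O(\eps^2)$, the joint density of the $k$ neighbours is
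\begin{align}\label{joint}
\rho_b^ke^{-t}\Big\{1&+\frac{\mathcal L_{ab}}2(k-t)+\frac{\mathcal L_{bb}}4\big((k-t)^2-k\big)+\beta_{ab}\Big(\frac t2+\sum_i\log|u_i|\Big)\notag\\
&+\beta_{bb}\Big(\sum_{i<j}\log|u_i-u_j|+\frac t2\sum_i(1-|u_i|^2)-\frac{t^2}8\Big)\Big\},
\end{align}
and the density of $t$ is
\begin{align}\label{radial}
\frac{t^{k-1}e^{-t}}{(k-1)!}\Big\{1&+\frac{\mathcal L_{ab}}2(k-t)+\frac{\mathcal L_{bb}}4\big((k-t)^2-k\big)\notag\\
&+\frac{\beta_{ab}}2(t-k+1)-\frac{\beta_{bb}}8\big((t-k+1)^2-k+1\big)\Big\}.
\end{align}
\end{corollary}

\begin{proof}
For $x=y_ku$, the expansion of $K_0$ gives
\[
-\beta K_{ab}(x)=\beta_{ab}\log|u|+\tfrac12\mathcal L_{ab}+O\big(\beta|x|^2(1+|\log|x||)\big).
\]
In \eqref{pM} we have $|x|^2\le C\beta t$, so the remainder contributes $O(\beta\eps)$. For $|u|\le1$, the mean of $\log|u-u'|$ over $u'$ in the unit disc is $(|u|^2-1)/2$. Its mean over both variables is $-1/4$. Inserting this into $p_1$ gives \eqref{joint}. Averaging $u_1,\dots,u_{k-1}$ over the unit disc, with $u_k=1$, gives \eqref{radial}.
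\end{proof}

\subsection{One species: nearest and next-to-nearest neighbours}

Let $J=1$ and $\lambda=\frac12\log(\beta t/2)+\gamma$. In the variable $t$, the NN and NNN densities are, up to $O(\eps^2)$,
\begin{align}
p^{\rm NN}(t)&=e^{-t}\big[1+\tfrac12\beta\lambda(t^2-4t+2)-\tfrac18\beta(t^2-4t)\big],\\
p^{\rm NNN}(t)&=te^{-t}\big[1+\tfrac12\beta\lambda(t^2-6t+6)-\tfrac18\beta(t^2-6t+4)\big].
\end{align}
Their distance from Poisson is therefore of exact order $\beta\log(1/\beta)$. The next order is also explicit. It involves the constant $I=\int_0^\infty rK_0(r)^3dr=\frac34L_{-3}(2)\approx0.586$, see \cite{BBBG}.

\begin{corollary}\label{second}
Let $E(t)$ be the probability that $\pi\rho|y_1|^2>t$. Uniformly for bounded $t$,
\[
E(t)=\exp\big[-t+\beta A_1+\beta^2A_2\big]+O(\eps^3),
\]
where
\begin{align*}
A_1={}&-t(\lambda-\tfrac12)+\tfrac12t^2(\lambda-\tfrac14),\\
A_2={}&-t\big(\tfrac12\lambda^2-\tfrac12\lambda+\tfrac14-\tfrac56I\big)
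+t^2\big(\tfrac54\lambda^2-\tfrac98\lambda+\tfrac{\pi^2}{48}+\tfrac{13}{32}-\tfrac{11}{12}I\big)\\
&-t^3\big(\tfrac12\lambda^2-\tfrac12\lambda+\tfrac14-\tfrac16I\big).
\end{align*}
\end{corollary}

The calculation is given in Appendix \ref{App:B}.

\subsection{Two species: what a fit measures}

Let $F_{ab}(s)$ be the distribution function of the NN distance from $a$ to $b$, scaled to mean one. This is the normalisation of the reference curves in \cite{Birds}. Let $F^{\beta'}$ be the corresponding function for one species at inverse temperature $\beta'$, with $F^0$ the Poisson law.

\begin{corollary}\label{fit}
With $x=\pi s^2/4$, uniformly in $s$,
\begin{equation}\label{norm}
1-F_{ab}(s)=e^{-x}+\frac{\beta_{bb}}8\log\frac1\beta\ x(3-2x)e^{-x}+O(\beta).
\end{equation}
There is $\beta_0>0$ with the following property. Suppose $\hat\beta\in[0,\beta_0]$ satisfies $\|F^{\hat\beta}-F_{ab}\|_\infty\le\|F^{\beta_{bb}}-F_{ab}\|_\infty$, as a best Kolmogorov--Smirnov fit does. Then
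\[
\hat\beta=\beta_{bb}\big(1+O(1/\log(1/\beta))\big).
\]
\end{corollary}

\begin{proof}
By \eqref{radial}, the gap probability is $e^{-t}(1+\frac12\Lambda_{ab}t-\frac14\Lambda_{bb}t^2)+O(\beta)$, and
\[
\langle\sqrt t\rangle=\tfrac{\sqrt\pi}2\big(1+\tfrac14\Lambda_{ab}-\tfrac3{16}\Lambda_{bb}\big)+O(\beta).
\]
Substitute $t=s^2\langle\sqrt t\rangle^2=x(1+\frac12\Lambda_{ab}-\frac38\Lambda_{bb}+O(\beta))$. The terms in $\Lambda_{ab}$ cancel and \eqref{norm} remains.

Let $f(\beta')=\beta'\log(1/\beta')$. Applying \eqref{norm} also to one species gives $\|F^{\beta_{bb}}-F_{ab}\|_\infty\le C\beta$, and then $|f(\hat\beta)-f(\beta_{bb})|\le C(\beta+\hat\beta)$. For small $\beta_0$ this implies $f(\hat\beta)\le Cf(\beta)$, hence $\hat\beta\le C\beta$. On $(0,C\beta]$ we have $f'\ge\frac12\log(1/\beta)$, and the claim follows.
\end{proof}

For independent species it is classical that the distance from $a$ to $b$ follows the empty space distribution of $b$, cf.\ \cite{LB}. Corollary \ref{fit} shows that switching on $\beta_{ab}$ only dilates this distribution to leading order, and the normalisation removes the dilation. Thus, within the weakly coupled model, the fit from $a$ to $b$ reproduces the fit within $b$, whatever the interspecies coupling is.

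The information is retained by the complex spacing ratio of \cite{SRP}, taken across species.

\begin{corollary}\label{ratio}
Up to $O(\eps^2)$, the ratio $u=y_1/y_2=re^{i\theta}$ has the density
\begin{equation}\label{ratiodens}
\frac1\pi\Big[1+\beta_{ab}\big(\log|u|+\tfrac12\big)+\beta_{bb}\big(\log|1-u|+\tfrac12-|u|^2\big)\Big]
\end{equation}
on the unit disc. In particular,
\begin{equation}\label{est}
\beta_{ab}=\langle8r^2-4-2\cos\theta\rangle+O(\eps^2),\qquad
\beta_{bb}=-3\langle\cos\theta\rangle+O(\eps^2).
\end{equation}
\end{corollary}

This is derived in Appendix \ref{App:A}. The leading terms contain no density, no screening length and no coupling to a third species.

\section{Methodology -- Proof of the expansion}\label{Sec:Method}

We first show that the electric potential is fairly flat around a typical location. We then condition on the points outside a disc, and show that the mean field inside forgets them at an exponential rate. Finally we expand around this mean field by Laplace's method.

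Put $\ell=\log^2(1/\beta)$. A quantity is \emph{negligible} if it is $O(\beta^n)$ for every $n$, as is $e^{-c\ell}$. Constants $c,C>0$ do not depend on $\beta$ or $L$. We write $B(x,r)$ for a disc, $B_r=B(0,r)$, $\chi_r$ for the uniform probability density on $B_r$, and $\bar f=\chi_1*f$. If $\Delta f\ge-C$, then $f\le\chi_r*f+Cr^2$.

Let $g=-\log|\cdot|$, and let $X_a$ be the counting measure of species $a$. For a vector of signed measures put
\[
\D(\sigma)=\sum_{a,b}J_{ab}\iint g(x-y)\,d\sigma_a(x)\,d\sigma_b(y).
\]
If each $\sigma_a$ has mass zero, $\D(\sigma)$ is comparable to $\sum_a\|\nabla g*\sigma_a\|_2^2$. For a vector $\mu$ of densities, $H_\mu$ denotes $\D(\beta X-\mu)/2\beta$ with the self-interactions of the points omitted.

Two elementary facts will each be used twice. First, let $f$ be vector valued and $A'\ge0$ a constant. By convexity, wherever $q>0$,
\begin{equation}\label{convex}
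q=(A'^2+f\cdot J^{-1}f)^{1/2}\quad\text{satisfies}\quad\Delta q\ge q^{-1}f\cdot J^{-1}\Delta f .
\end{equation}
Second, let $q$ be continuous, $q_0\ge0$, and $\Delta q\ge c$ on $\{q>q_0\}$. Then
\begin{equation}\label{growth}
q(y)>q_0\quad\Longrightarrow\quad\sup_{B(y,s)}q\ge cs^2/4 .
\end{equation}
Indeed, $q-c|\cdot-y|^2/4$ is subharmonic on $\{q>q_0\}\cap B(y,s)$ and exceeds $q_0$ at $y$, so its maximum lies on $\partial B(y,s)$. This is the nondegeneracy argument from the obstacle problem \cite{Caff}.

\subsection{Flatness of the potential}

Let $x$ be uniform in $B_L$ and independent of the gas. Probabilities include this choice. The first lemma uses the standard splitting and smearing of the energy, cf.\ \cite{AS}.

\begin{lemma}\label{energy}
For $\beta\le1$ and $r\ge2$,
\[
\limsup_{L\to\infty}\PP\big(X_a(B(x,r))=0\big)\le\frac C{r^2},\qquad
\limsup_{L\to\infty}\E\,X_a(B(x,1))^2\le\frac C{\beta^2}.
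\]
The expected fraction of points outside $B_{L-1}$ tends to zero.
\end{lemma}

\begin{proof}
Take $\mu=\nu1_{B_L}$ and $\sigma=\beta\bar X-\mu$. By Newton's theorem, \eqref{gas} is proportional to $\exp[-H_\mu-\sum_j\zeta_{a_j}(z_j)]$, where $\zeta_a=0$ on $B_L$ and $\zeta_a(z)\ge c(|z|-L)^2$ outside. Let $\Pi$ be the law of independent points with densities proportional to $e^{-\zeta_a}$.

Cut $B_L$ into $N_a$ cells of equal area and bounded diameter, using annuli and then sectors. With $\Pi$-probability at least $\prod_aN_a!/(CN_a)^{N_a}\ge e^{-CN}$, each species has one point in each of its cells. Given this event, the mean of $H_\mu$ is the sum over cells of $\frac12\beta_{aa}$ times the mean of $\log|y-y'|$ in the cell. This is at most $CN$, so Jensen's inequality gives $\E_\Pi e^{-H_\mu}\ge e^{-CN}$.

Since $J_{ab}\ge0$, $g\ge\chi_1*\bar g$ and $\|g-\bar g\|_1<\infty$, we also have $H_\mu\ge\D(\sigma)/2\beta-CN$. Hence $\E e^{\D(\sigma)/2\beta}\le e^{CN}$, and
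\[
\E\D(\sigma)\le C\beta N\le CL^2 .
\]

Let $f$ be a smooth probability density, positive exactly on $B_{1/2}$, and let $f_r=r^{-2}f(\cdot/r)$. Plancherel's theorem gives $\|f_r*\sigma_a\|_2^2\le Cr^{-2}\D(\sigma)$. If $x\in B_{L-r}$ and $X_a(B(x,r))=0$, then $f_r*\sigma_a(x)=-\nu_a$, and the first bound follows. The second follows from $\beta X_a(B(x,1))\le C(1+|f_8*\sigma_a(x)|)$. Finally, testing $\sigma_a$ against a Lipschitz cutoff between $B_{L-3}$ and $B_{L-2}$ gives $\beta X_a(B_{L-1})\ge\pi\nu_a(L-3)^2-C(L\D(\sigma))^{1/2}$.
\end{proof}

The potential felt by species $a$ is
\[
U_a(y)=\sum_j\beta_{aa_j}\log|y-z_j|-\frac\pi2(J\nu)_a|y|^2,\qquad \Delta U=2\pi J(\beta X-\nu).
\]
To control it we move a single point and use subharmonicity, an idea that appears in \cite{Ameur,Thoma}.

\begin{lemma}\label{flat}
There are $A_0,C_0$ such that for $\beta\le1$, $A\ge A_0$ and $r=e^{A/6}$, the event
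\[
G_A=\Big\{\max_a\osc_{B(x,r)}\bar U_a\le C_0A\Big\}
\]
satisfies $\limsup_{L\to\infty}\PP(G_A^c)\le C\beta^{-1}e^{-A/3}$.
\end{lemma}

\begin{proof}
Let $U^j$ be $U_{a_j}$ without the term of $z_j$. Given the other points, $z_j$ has density proportional to $e^{U^j}$. Therefore $\E e^{U^j(z_j+y)-U^j(z_j)}=1$ for every $y$. As $\Delta U^j\ge-C$, we have $e^{U^j}\le C\chi_1*e^{U^j}$. By Markov's inequality,
\begin{equation}\label{stable}
\sup_{B(z_j,7r)}U^j\le U^j(z_j)+A
\end{equation}
fails with probability at most $Cr^2e^{-A}$. The probability that it fails for some point in $B(x,3r)$ is thus at most $CNL^{-2}r^4e^{-A}\le C\beta^{-1}r^{-2}$.

Let $\delta>0$ be a small constant. If some $y\in B(x,2r)$ has no point of species $a$ within distance $\delta r$, then a fraction $c\delta^2$ of $B(x,3r)$ has none within $\delta r/2$. By Lemma \ref{energy} and Markov's inequality, this has probability at most $C_\delta r^{-2}+o(1)$.

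Exclude both events and move the origin to $x$. Put $v_a=\sup_{B_{4r}}U_a-U_a$, which is nonnegative on $B_{4r}$. For a point $z_j\in B_{3r}$ of species $a$, \eqref{stable} gives $\sup_{B_{4r}}U_a\le U^j(z_j)+CA$. For $1\le s\le r$ we also have $\chi_s*U_a(z_j)\ge U^j(z_j)-Cs^2$. Hence
\[
\chi_s*v_a(z_j)\le C(A+s^2).
\]
With $s=2$ this gives $\bar v_a\le A':=CA$ on $B_{2r}\cap\operatorname{supp}\bar X_a$. With $s=2\delta r$ and a covering by $C\delta^{-2}$ discs, it shows that the mean of $\bar v_a$ over $B_{2r}$ is at most $C(A+\delta^2r^2)$, where $C$ does not depend on $\delta$.

Apply \eqref{convex} to $f_a=\bar v_a-A'$. On $B_{2r}$ we have $f_a\bar X_a\le0$ and $f_a\ge|f_a|-2A'$, so
\[
q\,\Delta q\ge2\pi\sum_af_a(\nu_a-\beta\bar X_a)\ge cq-CA .
\]
Thus $\Delta q\ge c/2$ on $\{q>q_0\}$, for some $q_0=CA$. In particular $(q-q_0)_+$ is subharmonic, and the mean value inequality gives $q\le C(A+\delta^2r^2)$ on $B_{3r/2}$. For $\delta$ small and $A_0$ large, \eqref{growth} with $s=r/2$ now forces $q\le q_0$ on $B_r$. This bounds the oscillation of $\bar U$.
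\end{proof}

On $G_A$, a smooth $f$ supported in $B(x,r)$ satisfies $|\int f(\beta\bar X_a-\nu_a)|\le CA\|\Delta f\|_1$. This norm is invariant under dilation. For $s\ge2$ and $B(y,4s)\subset B(x,r)$ we obtain
\begin{equation}\label{count}
cs^2-CA\le\beta X_a(B(y,s))\le C(s^2+A).
\end{equation}

\subsection{Independence of the surroundings: the mean field}

Let $D=B(x,\ell)$, and condition on $x$ and on the points outside $D$. Call these data \emph{good} if $G_\ell$ has positive conditional probability. By Lemma \ref{flat}, the upper limit as $L\to\infty$ of the probability of bad data is negligible. In this subsection and the next we fix good data and move the origin to $x$. All bounds are uniform in the data.

The number $m_a$ of points of species $a$ in $D$ is now fixed, and \eqref{count} gives $c\ell^2\le\beta m_a\le C\ell^2$. Let $h$ be $U$ without the terms of the points in $D$. It is almost surely continuous on $\overline D$. Choose a solution of the Poisson--Boltzmann equation
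\begin{equation}\label{PB}
\mu_a=\nu_ae^{w_a}1_D,\qquad w=h-Jg*\mu+\text{const},\qquad\int\mu_a=\beta m_a .
\end{equation}
One exists by Schauder's theorem. Indeed, the map sending $\mu$ to the normalised $e^{h-Jg*\mu}$ has uniformly bounded image, by the lower bound on $g$ in $D$ and Jensen's inequality for the normalisation. On bounded densities it is continuous and compact into $C(\overline D)$.

By \eqref{PB}, the conditional law is the law of independent points with densities proportional to $\mu_a$, reweighted by $e^{-H_\mu}$.

\begin{lemma}\label{mean}
For small $\beta$, we have $w_a\le\ell^2$ on $D$ and $|w_a|\le e^{-c\ell}$ on $B_{\ell/2}$.
\end{lemma}

\begin{proof}
Pick one interior configuration that realises $G_\ell$. Move its points to $z_j'=(1-1/\ell)z_j$, and let $\mu^0_a=\beta\sum_{a_j=a}\chi_1(\cdot-z_j')$. Then $\mu^0$ is supported in $\overline D$, has the same masses as $\mu$, and is at most $C\ell$ by \eqref{count}. For $U^0=h-Jg*\mu^0$ and $y\in D$,
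\[
|\bar U^0(y)-\bar U(y)|\le C\beta\sum_{z_j\in D}\frac1{1+|y-z_j|}\le C\ell^{3/2}.
\]
Here we split the sum at distance $\sqrt\ell$ and used \eqref{count}. Hence $\osc_D\bar U^0_a\le C\ell^{3/2}$. Since $U^0_a\le\bar U^0_a+C$ and $\int U_a^0\mu_a^0=\beta\sum_{a_j=a}\bar U_a^0(z_j')$, it follows that $\int U_a^0(\mu_a-\mu_a^0)\le C\ell^{7/2}$. Positivity of relative entropy gives
\[
\int w_a(\mu^0_a-\mu_a)\le\int\mu_a^0\log\frac{\mu_a^0}{\nu_a}-\int\mu_a\log\frac{\mu_a}{\nu_a}\le C\ell^2\log\ell .
\]
Adding the two bounds,
\[
\D(\mu-\mu^0)=\sum_a\int(U_a^0-w_a)(\mu_a-\mu_a^0)\le C\ell^{7/2}.
\]
Now use $|\bar f(y)-\bar f(y')|^2\le C\|\nabla f\|_2^2\log(2+|y-y'|)$ for $f=w_a-U_a^0$. For small $\beta$ it yields $\osc_D\bar w_a\le\ell^{15/8}$.

The mass of $\mu_a$ implies $\sup_Dw_a\ge-C$ and, by Jensen's inequality, $\bar w_a(0)\le C\log\ell$. Together with $w_a\le\bar w_a+C$, this bounds both $|\bar w_a|$ and the positive part of $w_a$ by $C\ell^{15/8}$ on $D$. This proves the first claim, and also $\chi_1*|w_a|\le C\ell^{15/8}$ on $B_{\ell-1}$.

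In $D$ we have $\Delta w=2\pi J(\mu-\nu)$. By \eqref{convex} with $f=w$ and $A'=0$,
\[
\Delta q\ge\frac{2\pi}q\sum_a\nu_aw_a(e^{w_a}-1)\ge c\min(q,1)
\]
wherever $q>0$. So $q$ is subharmonic, and $q\le C\ell^{15/8}=o(\ell^2)$ on $B_{\ell-1}$. By \eqref{growth}, $q\le1$ on $B_{3\ell/4}$. There $\Delta q\ge cq$, and comparison with $I_0(\sqrt c\,|y|)/I_0(3\sqrt c\,\ell/4)$ proves the second claim.
\end{proof}

\subsection{Fluctuations around the mean field}

We use the sine-Gordon representation, as in the proofs of Debye screening in three dimensions \cite{BF,Imbrie}. No cluster expansion is needed, because the radius of $D$ is only a power of $\log(1/\beta)$.

Put $\eta=e^{-\ell^3}$, $\delta_\eta=\chi_\eta*\chi_\eta$, $g_\eta=\delta_\eta*g$ and $K^\eta=\delta_\eta*K$. Let $\PP_\eta$ be the conditional law with $g$ replaced by $g_\eta$ in $H_\mu$. Let $W_M^\eta$ be $W_M$ with $K$ replaced by $K^\eta$.

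\begin{lemma}\label{laplace}
The total variation distance between $\PP_\eta$ and the conditional law is negligible. For fixed $M$, $n\le\ell$ and marked points in $B_2$, the correlation functions of $\PP_\eta$ with respect to $d\xi$ are at most $3$ and equal
\[
\sum_{S\subset\{1,\dots,n\}}W^\eta_M(\xi_S)+O(\beta^{2M/3}).
\]
\end{lemma}

\begin{proof}
\emph{Representation.} The kernel $g+\log2\ell$ is positive definite on $B_{2\ell}$. So there is a continuous centred Gaussian field $\phi$ on the marked points of $D$ with covariance
\[
\Gamma(\xi,\xi')=\beta_{aa'}\big(g_\eta(x-x')+\log2\ell\big).
\]
Its variance is at most $C\beta\ell^3$, and its increments have variance at most $C\beta|x-x'|^2/\eta^2$. Dudley's bound gives $\E\sup|\phi|\le C\sqrt\beta\,\ell^3$, and Gaussian concentration gives
\begin{equation}\label{sup}
\PP\big(\sup|\phi|>\tfrac14\sqrt\beta\,\ell^5\big)\le e^{-c\ell^7}.
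\end{equation}

Let $dm=\beta^{-1}\mu_a(x)d^2x$, which has mass $m_a$ on species $a$. Put $\alpha_a=\beta K^\eta_{aa}(0)\in[0,C\beta\ell^3]$ and $\psi(x,a)=\phi(x,a)+\theta_a$. Take a Poisson process $X$ of intensity $e^{\alpha/2}dm$ and weight it by $\exp(i\int\psi\,d(X-m))$. Integrating each $\theta_a$ over $[-\pi,\pi]$ fixes the particle numbers, and averaging over $\phi$ then produces the weight of $\PP_\eta$. The correlation functions of $\PP_\eta$ with respect to $dm$ are therefore
\begin{equation}\label{SG}
\frac{\int d\theta\,\E\big[e^{\mathcal A}\prod_je^{i\psi(\xi_j)+\alpha_{a_j}/2}\big]}{\int d\theta\,\E\,e^{\mathcal A}},\qquad
\mathcal A=\int\big[e^{\alpha/2}(e^{i\psi}-1)-i\psi\big]dm .
\end{equation}
Up to a constant that tends to zero, $\mathcal A=\mathcal V_1-\frac12\int\psi^2dm$, where
\[
\mathcal V_\tau=\tau^{-2}\int\Big[e^{i\tau\psi+\tau^2\alpha/2}-1-i\tau\psi+\frac{\tau^2}2(\psi^2-\alpha)\Big]dm .
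\]

\emph{Large fields.} Let $\G$ be the centred Gaussian law proportional to $e^{-\frac12\int\psi^2dm}d\theta\,d\PP(\phi)$, now with $\theta_a\in\mathbb R$. Its normalising constant is at least $e^{-C\ell^5}$, by Jensen's inequality on $\{|\theta_a|\le\sqrt\beta\}$. Let $\mathcal S=\{\sup|\psi|\le\sqrt\beta\,\ell^5\}$.

We have $\operatorname{Re}\mathcal A\le-\int(1-\cos\psi)\,dm$. Outside $\mathcal S$, either the event in \eqref{sup} occurs, or some species has $|\theta_a|\ge\frac34\sqrt\beta\,\ell^5$ and $|\psi(\cdot,a)|\ge\frac23|\theta_a|$ throughout $D$. In the second case both $|e^{\mathcal A}|$ and the Gaussian weight contain a factor $e^{-cm_a\theta_a^2}\le e^{-c\ell^{12}}$. Thus $\mathcal S^c$ contributes at most $e^{-c\ell^7}$ to the integrals in \eqref{SG} and to the normalisation of $\G$. This is negligible relative to $e^{-C\ell^5}$. Hence $\G(\mathcal S^c)$ is negligible, and \eqref{SG} differs negligibly from $R(1)$, where
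\[
R(\tau)=\frac{\G\big[1_{\mathcal S}\,e^{\mathcal V_\tau}\prod_je^{i\tau\psi(\xi_j)+\tau^2\alpha_{a_j}/2}\big]}{\G\big[1_{\mathcal S}\,e^{\mathcal V_\tau}\big]} .
\]

\emph{Small fields.} On $\mathcal S$, for complex $|\tau|\le\beta^{-1/3}$, all exponents in $R$ are $O(\beta^{1/6}\ell^{17})$. So $R$ is holomorphic and bounded by $2$ on this disc. By Cauchy's estimate, $R(1)$ equals its Taylor polynomial of degree $2M$ up to $O(\beta^{2M/3})$. So far the roots may lie anywhere in $D$.

The covariance $\mathcal C$ of $\psi$ under $\G$ is $O(\beta\ell^{10})$, since $\G(\mathcal S)\ge\frac12$. By Cauchy--Schwarz, removing $1_{\mathcal S}$ changes each Taylor coefficient negligibly. Wick's theorem then expresses the coefficients as sums over graphs. Internal vertices come from $\mathcal V_\tau$, have degree at least three, and are integrated against $dm$. A line carries $-\mathcal C(\xi,\xi')$ and a loop carries $\alpha_a-\mathcal C(\xi,\xi)$. The denominator cancels the components without roots. A graph of order $j$ contributes to $\tau^{2j}$.

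\emph{The covariance.} We claim that for $x\in B_{\ell/4}$ and $x'\in D$,
\begin{equation}\label{cov}
\mathcal C(\xi,\xi')=\beta K^\eta(\xi,\xi')+O(e^{-c\ell}).
\end{equation}
Let $f_a(y)=\mathcal C((y,a),\xi')/\beta$. Gaussian integration by parts in $\phi$ gives
\[
f=g_\eta(\cdot-x')Je_{a'}-Jg_\eta*(\mu f)+\text{const},
\]
where $e_{a'}$ is a unit vector and $\mu f$ is the componentwise product. Therefore
\[
(-\Delta+\kappa^2)f=2\pi J\big[\delta_\eta(\cdot-x')e_{a'}+\nu f-\delta_\eta*(\mu f)\big].
\]
Let $\omega$ be a smooth cutoff, equal to one on $B_{\ell/3}$ and supported in $B_{\ell/2-1}$. Multiply by $\omega K_0(\kappa|x-\cdot|)/2\pi$ and integrate, recalling that $|f|\le C\ell^{10}$. The left side gives $f(x)+O(e^{-c\ell})$. The first term on the right gives $K^\eta(x-x')e_{a'}+O(e^{-c\ell})$. In the others, Lemma \ref{mean} lets us replace $\mu$ by $\nu$. Moving the convolution onto $\omega K(x-\cdot)$, whose gradient is integrable, then bounds them by $C\eta\ell^{10}$. This proves \eqref{cov}.

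Now let the roots lie in $B_2$. If a vertex lies outside $B_{\ell/4}$, a path to it from a root contains a line of length at least $c\ell$ with an end in $B_{\ell/4}$. Such positions contribute negligibly, both here and in $W_M^\eta$. For all other positions, \eqref{cov} and Lemma \ref{mean} allow us to discard graphs with loops, and to replace $\mathcal C$ by $\beta K^\eta$ and $dm$ by $d\xi$. The number of graphs is polynomial in $\ell$, so the expansion follows.

\emph{The regularisation.} The density of the conditional law with respect to $\PP_\eta$ is proportional to
\[
\exp\Big[-\sum_{i<j}\beta_{a_ia_j}(g-g_\eta)(z_i-z_j)+\sum_j\big(J(g-g_\eta)*\mu\big)_{a_j}(z_j)\Big].
\]
The second sum is negligible, since $\|g-g_\eta\|_1\le C\eta^2$ and $\mu\le Ce^{\ell^2}$. The first sum is nonnegative, and vanishes unless two points are within $2\eta$. That event has negligible $\PP_\eta$-probability, because \eqref{SG} is at most $3$ throughout $D$ for $n=2$.
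\end{proof}

\subsection{From correlations to spacings}

\begin{proof}[Proof of Theorem \ref{main}]
We first bound the graphs. Choose a spanning forest that joins each internal vertex to one root. The exponential factors in \eqref{Kbound} along this forest define a finite measure on the internal positions. Under it, the logarithmic factor of each line with an internal end has all moments bounded, uniformly in the roots. A graph of order $j$ has at most $j$ lines between roots. By H\"older's inequality and rescaling by $\sqrt\beta$,
\begin{equation}\label{terms}
\int(1+t)^Q|p_j-p_{j-1}|\,dy\le C\eps^j .
\end{equation}
The same argument shows that replacing $K$ by $K^\eta$ changes $p_M$ negligibly in $L^1$, since each finite $L^n$ norm of $K-K^\eta$ is bounded by a positive power of $\eta$.

Let $\Phi_j\in[-1,1]$ be a function of the neighbours of $z_j$. By Lemma \ref{energy}, uniformly in this function as $L\to\infty$,
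\begin{equation}\label{palm}
\E\frac1{N_a}\sum_{a_j=a}\Phi_j=\frac1{\pi\rho_a}\,\E\sum_{a_j=a,\ z_j\in B(x,1)}\Phi_j+o(1).
\end{equation}
By Cauchy--Schwarz and the same lemma, an event of probability $\delta$ contributes at most $C\sqrt\delta$ to the right side. We may thus restrict to good data.

Fix an integer $M'$, and put $T=M'\log(1/\beta)$. The neighbours with $t\le T$, and the event $t>T$, are determined by the points in $B(x,2)$. For these we may use $\PP_\eta$, since $D$ contains only $O(\ell^2/\beta)$ points.

Prescribe a point of species $a$ and its $k$ neighbours, with $t\le T$. The condition that no further point of species $b$ lies in the disc $B$ is expressed by inclusion--exclusion. The $n$th term is $(-\rho_b)^n/n!$ times the integral over $B^n$ of the correlation function of order $k+1+n$. By Bonferroni's inequalities, stopping before $n=\lfloor\ell/2\rfloor$ costs at most $3T^n/n!$, which is negligible.

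Insert Lemma \ref{laplace} at order $4M'$. The integrated error is $O(T^ke^T\beta^{8M'/3})=O(\beta^{M'})$. In each term, the integration variables that do not enter $W^\eta_{4M'}$ sum to $e^{-t}$, up to a negligible error. What remains is \eqref{pM}.

The same calculation, with fewer than $k$ prescribed points in the fixed disc of area $T/\rho_b$, bounds the probability of $t>T$ by $CT^Ce^{-T}+C\beta^{M'}$. The integral of $|p_{4M'}|$ over $t>T$ obeys the same bound. Hence
\begin{equation}\label{any}
\limsup_{L\to\infty}\int|p^L-p_{4M'}|\,dy\le C\beta^{M'-1}.
\end{equation}
Taking $M'$ large and using \eqref{terms} proves the first assertion.

Finally, suppose that a point in $B(x,1)$ has $|y_k|>s$. Then $X_b(B(x,s-1))\le k$. For large $s$, this contradicts \eqref{count} on $G_A$ with $A=c's^2$ and $c'$ small. Lemma \ref{flat} and \eqref{palm} give
\[
\limsup_{L\to\infty}\PP(|y_k|>s)\le C\beta^{-1/2}e^{-cs^2}.
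\]
This proves tightness, and makes the part $|y_k|>\ell$ of \eqref{weighted} negligible. On the remaining part, $1+t\le\beta^{-2}$. Total variation is lower semicontinuous under weak limits, so \eqref{any} with large $M'$ and \eqref{terms} give \eqref{weighted}.
\end{proof}

\section{Discussion and open questions}\label{Sec:Disc}

At weak coupling, the spacing laws of the 2D Coulomb gas can be calculated to any order, for any number of species and without a fitted parameter. For one species the fitted $\beta$ has its intended meaning. Between two species, the same fit reports the repulsion within the target species to leading order, and the interspecies coupling is given by \eqref{est} instead.

This bears on the method of \cite{Birds}, but does not show that its ecological conclusion is wrong. There, the distances from Goshawks to Common Buzzards give $\beta=0$, while those among Common Buzzards give $0.6$. In a homogeneous, weakly coupled gas these two numbers would agree to leading order. Their difference may reflect the habitat, the unfolding or higher orders, and it would be of interest to evaluate \eqref{est} on the nest positions. The symmetry $\beta_{ab}=\beta_{ba}$ provides a test of the model.

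Our results are asymptotic. The constants are not explicit and convergence of the series is not claimed, so we do not certify any accuracy at values such as $\beta=0.6$. Explicit error bounds in that range remain open. So do the cases of attraction between species and of a singular matrix $J$, which includes couplings that are products of charges.

\appendix

\section{Complex spacing ratios}\label{App:A}

\begin{proof}[Proof of Corollary \ref{ratio}]
Take $k=2$ in \eqref{joint}. Under the Poisson weight, $u$ is uniform on the unit disc and independent of $t$, which has mean $2$. After averaging over $t$, the terms depending on $u$ are $\beta_{ab}\log|u|+\beta_{bb}(\log|1-u|-|u|^2)$. Normalisation fixes the constant and gives \eqref{ratiodens}. With $\log|1-u|=-\sum_{n\ge1}r^n\cos(n\theta)/n$, integration gives the middle column below, up to $O(\eps^2)$. Its second and third entries imply \eqref{est}.
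\end{proof}

\[
\begin{array}{c|c|r}
\text{moment}&\text{weak coupling}&\text{Ginibre \cite{DW}}\\ \hline
\langle r\rangle&2/3+\beta_{ab}/9-\beta_{bb}/15&0.739\\
\langle r^2\rangle&1/2+\beta_{ab}/8-\beta_{bb}/12&0.581\\
\langle\cos\theta\rangle&-\beta_{bb}/3&-0.247\\
\langle\cos^2\theta\rangle&1/2-\beta_{bb}/16&0.450\\
\langle r\cos\theta\rangle&-\beta_{bb}/4&-0.189
\end{array}
\]
For one species and small $\beta>0$, all five moments thus lie strictly between their Poisson and Ginibre values. In this range, that answers a question raised in \cite[Appendix A]{Birds}.

\section{Second order and comparison with the surmise}\label{App:B}

\begin{proof}[Proof of Corollary \ref{second}]
Consider the graphs of order two that have internal vertices. If the roots lie within a small distance $d$ of the origin, moving them to the origin changes the value by $O(\beta^2d^2|\log d|^3)$. To see this, split the integral over an internal vertex adjacent to a root at radius $2d$ and use Taylor's formula outside, where the linear term integrates to zero. Here $d^2=O(\beta)$, so the change is $O(\eps^3)$.

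We have $\nu\int K=1$ and $\nu\int K^3=I$. Since $\nu K*K=\frac12\kappa|x|K_1(\kappa|x|)$, an integration by parts gives $\nu^2\int K^2(K*K)=I/3$. The constraint $\mathsf v+\mathsf d\le4$ leaves the following graphs, with values in units of $\beta^2$.
\begin{itemize}
\item Three roots: a star, with value $-I$.
\item Two roots: a double line followed by a single line, in either order, with total value $-I$; and a chain of a single, a double and a single line, with value $I/6$.
\item One root: a triple line, with value $-I/6$; a triangle whose side opposite the root is doubled, with value $I/12$; and these two graphs attached to the root by a further line, with the opposite values. The sum is zero.
\end{itemize}
Including the lines between roots, the correlation function of $n$ points is, to second order, $\exp[\sum_{i<j}h_{ij}-\beta^2I\binom n3]$. For $|x_i-x_j|=|y_1|\,\varrho$,
\[
h_{ij}=\beta(\log\varrho+\lambda)+\tfrac12\beta^2t\varrho^2(\log\varrho+\lambda-1)-\tfrac56\beta^2I .
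\]
The logarithm of the inclusion--exclusion sum is the corresponding sum of truncated functions. To second order this gives
\begin{align*}
\log E={}&-t\,\big[1+h_{01}+\tfrac12h_{01}^2\big]
+\frac{t^2}2\big[h_{12}+2h_{01}h_{12}+\tfrac12h_{12}^2-\beta^2I\big]\\
&-\frac{t^3}6\big[3h_{12}h_{13}-\beta^2I\big],
\end{align*}
where $x_0=0$ and square brackets denote the mean over $x_1,x_2,x_3\in B$. On the unit disc,
\[
\big[|u|^s\big]=\frac2{2+s},\qquad\big[|u-u'|^s\big]=\frac{2\,\Gamma(s+2)}{\Gamma(s/2+2)\,\Gamma(s/2+3)} .
\]
Hence $\log|u|$ has mean $-\frac12$ and variance $\frac14$, and $\log|u-u'|$ has mean $-\frac14$ and variance $\frac{\pi^2}{12}-\frac7{16}$. Also $[|u|^2\log|u|]=-\frac18$ and $[|u-u'|^2\log|u-u'|]=\frac16$. The conditional mean $(|u|^2-1)/2$ shows that $\log|u-u'|$ has covariance $\frac1{16}$ with $\log|u|$, and $\frac1{48}$ with $\log|u-u''|$. Substitution gives $A_1$ and $A_2$.
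\end{proof}

The surmise of \cite{AMP} is the density proportional to $s^{1+\beta_{\rm eff}}e^{-\alpha s^2}$, with $\alpha$ fixed by unit mean. The choice used in \cite{Birds} is a cubic polynomial $\beta_{\rm eff}=2.108\beta+\dots$. Let $F_{\rm sur}$ be the distribution function of the surmise.

\begin{corollary}
For small $\beta$, \ $\inf_{\beta_{\rm eff}\ge0}\|F^\beta-F_{\rm sur}\|_\infty\ge c\,\beta\log(1/\beta)$.
\end{corollary}

\begin{proof}
With $x=\pi s^2/4$, we have $1-F_{\rm sur}=e^{-x}+\beta_{\rm eff}f(x)+O(\beta_{\rm eff}^2)$ uniformly, where $f(x)\sim-\frac12x\log x$ as $x\to0$. Thus $f$ and $x(3-2x)e^{-x}$ are linearly independent. By \eqref{norm}, the distance is at least $c(\beta_{\rm eff}+\eps)-C(\beta_{\rm eff}^2+\beta)$. This proves the claim when $\beta_{\rm eff}$ is below a small constant. Above that constant, $F_{\rm sur}$ stays a fixed distance from the Poisson law, by continuity and because it concentrates at $s=1$ as $\beta_{\rm eff}\to\infty$.
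\end{proof}

The surmise can still be a useful numerical approximation, as found in \cite{AMP,Birds}. Its error, however, is of the same order as the deviation from Poisson that it describes. The errors in Corollaries \ref{first} and \ref{second} are of the order of its square and its cube.

\begin{thebibliography}{99}
\bibitem{Abe} R. Abe, Prog. Theor. Phys. \textbf{22} (1959) 213.
\bibitem{Buzzard} G. Akemann, M. Baake, N. Chakarov, O. Kr\"uger, A. Mielke, M. Ottensmann, R. Werdehausen, \emph{Territorial behaviour of buzzards versus random matrix spacing distributions}, arXiv:2003.09204.
\bibitem{Birds} G. Akemann, N. Chakarov, O. Kr\"uger, A. Mielke, M. Ottensmann, P. P\"a{\ss}ler, \emph{Interactions between different birds of prey as a random point process}, arXiv:2310.20670.
\bibitem{AKMP} G. Akemann, M. Kieburg, A. Mielke, T. Prosen, Phys. Rev. Lett. \textbf{123} (2019) 254101.
\bibitem{AMP} G. Akemann, A. Mielke, P. P\"a{\ss}ler, \emph{Spacing distribution in the 2D Coulomb gas: Surmise and symmetry classes of non-Hermitian random matrices at non-integer $\beta$}, arXiv:2112.12624.
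\bibitem{Ameur} Y. Ameur, \emph{Repulsion in low temperature $\beta$-ensembles}, Commun. Math. Phys. \textbf{359} (2018) 1079.
\bibitem{AS} S. Armstrong, S. Serfaty, \emph{Local laws and rigidity for Coulomb gases at any temperature}, arXiv:1906.09848.
\bibitem{BBBG} D. H. Bailey, J. M. Borwein, D. Broadhurst, M. L. Glasser, \emph{Elliptic integral evaluations of Bessel moments}, arXiv:0801.0891.
\bibitem{BGN} P. Bonderson, V. Gurarie, C. Nayak, \emph{Plasma analogy and non-Abelian statistics for Ising-type quantum Hall states}, arXiv:1008.5194.
\bibitem{BL} J. Boursier, T. Lebl\'e, \emph{Existence of a fluid phase for the two-dimensional one-component plasma}, arXiv:2611.17174.
\bibitem{BF} D. Brydges, P. Federbush, \emph{Debye screening}, Commun. Math. Phys. \textbf{73} (1980) 197.
\bibitem{Caff} L. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998) 383.
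\bibitem{DL} C. Deutsch, M. Lavaud, Phys. Rev. A \textbf{9} (1974) 2598.
\bibitem{DW} I. G. Dusa, T. Wettig, Phys. Rev. E \textbf{105} (2022) 044144.
\bibitem{FJ} P. J. Forrester, B. Jancovici, J. Physique Lett. \textbf{45} (1984) L583.
\bibitem{GHS} R. Grobe, F. Haake, H.-J. Sommers, Phys. Rev. Lett. \textbf{61} (1988) 1899.
\bibitem{Halperin} B. I. Halperin, Helv. Phys. Acta \textbf{56} (1983) 75.
\bibitem{Imbrie} J. Z. Imbrie, \emph{Debye screening for jellium and other Coulomb systems}, Commun. Math. Phys. \textbf{87} (1983) 515.
\bibitem{Lambert} G. Lambert, \emph{Poisson statistics for Gibbs measures at high temperature}, arXiv:1912.10261.
\bibitem{Leble} T. Lebl\'e, \emph{Logarithmic, Coulomb and Riesz energy of point processes}, J. Stat. Phys. \textbf{162} (2016) 887.
\bibitem{LB} M. N. M. van Lieshout, A. J. Baddeley, \emph{Indices of dependence between types in multivariate point patterns}, Scand. J. Stat. \textbf{26} (1999) 511.
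\bibitem{Meeron} E. Meeron, J. Chem. Phys. \textbf{28} (1958) 630.
\bibitem{PPT} D. Padilla-Garza, L. Peilen, E. Thoma, \emph{Poisson statistics for Coulomb gases at intermediate temperature regimes}, arXiv:2507.08198.
\bibitem{SRP} L. S\'a, P. Ribeiro, T. Prosen, Phys. Rev. X \textbf{10} (2020) 021019.
\bibitem{Thoma} E. Thoma, \emph{A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits}, arXiv:2501.02733.
\end{thebibliography}
\end{document}
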